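\documentclass[12pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Dwork Congruences and Two-by-Two Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Samol and van Straten on Dwork
congruences for the constant terms of the powers of a Laurent polynomial.
The congruence modulo $p$ is proved for a class of sequences which contains
its own error terms. The higher congruences then follow by expanding a
$2\times 2$ determinant.
\end{abstract}

\maketitle

\section{Dwork congruences}

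\begin{definition}
Fix a prime $p$. A sequence $a:\N_0\to\Z$ has the {\em property D3} if
\[
a(n+mp^{s+1})\,a(\lfloor n/p\rfloor)\equiv
a(n)\,a(\lfloor n/p\rfloor+mp^s) \mod p^{s+1}
\]
for all $n,m,s\in\N_0$.
\end{definition}

The label is that of \cite{SvS}. By a {\em digit} we mean an integer $r$ with
$0\le r\le p-1$. Splitting off the lowest digit, we can restate D3 as follows:
for every digit $r$ and all $n,n',s\in\N_0$,
\begin{equation}\label{D3}
n\equiv n' \bmod p^s\quad\Longrightarrow\quad
a(r+pn)\,a(n')\equiv a(r+pn')\,a(n) \bmod p^{s+1}.
\end{equation}

Congruences of this kind go back to Dwork's work \cite{Dw} on hypergeometric
series. Samol and van Straten \cite{SvS} established D3 for the constant terms
of the powers of a Laurent polynomial $f$ whose Newton polyhedron has the origin
as its only interior lattice point. They expand each factor $f^{n_kp^k}$ of $f^n$
in powers of $p$ and match the terms of two multiple sums. Mellit and Vlasenko
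\cite{MV} shortened this by means of ghost terms and partitions of digit strings,
and also obtained congruences for truncated series. Beukers and Vlasenko
\cite{BV} derived the latter from their theory of Dwork crystals.
The most economical earlier method known to us is that of Vlasenko \cite{Vl}, in
the form given by Varchenko and Zudilin \cite[\S 2]{VZ}. There each ghost
polynomial is defined by a recursion involving all the previous ones. One
induction gives its divisibility, a second bounds its Newton polyhedron, and a
third, with telescoping quotients and a non-degeneracy assumption, gives a matrix
form of the congruences.

The proof below has no ghost terms, no sums over digits and no inverses. It
consists of one identity, verified directly (Proposition \ref{step}), and one
induction on a $2\times2$ determinant (Proposition \ref{det}). The last three
sections are not needed for it. They give an example, answer a question of
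\cite{SvS} on coverings, and recover the theorem of \cite{MV}.

Several ingredients are borrowed. The Cartier operator is a standard tool for
constant terms modulo $p^s$, see \cite{RZ}, \cite{Be}. Supports in dilates of the
open polyhedron, and a version of Lemma \ref{frob}, are used in \cite{BV}.
A condition very close to \eqref{stable}, with additional shifted terms, is a
hypothesis in Delaygue's work on $p$-adic valuations \cite[Proposition 1]{De}.
Behind Proposition \ref{det} is the familiar fact that a map of rank at most one
modulo $p$ has exterior square divisible by $p$. What we have not found elsewhere
is the class of sequences in Definition \ref{adm}, for which \eqref{stable} is
almost immediate, and the deduction of D3 from \eqref{stable}.

\section{Laurent polynomials}

Put $R=\Z[X_1^{\pm1},\ldots,X_d^{\pm1}]$. For
$g=\sum_{\bf a}c_{\bf a}X^{\bf a}\in R$ we write $\supp(g)\subset\Z^d$ for the set
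of all ${\bf a}$ with $c_{\bf a}\neq0$, and $[g]_0$ for the constant term. We
abbreviate $g(X_1^p,\ldots,X_d^p)$ to $g(X^p)$. Congruences in $R$ are meant
coefficientwise. The {\em Cartier operator} is the $\Z$-linear map
\[
U:R\longrightarrow R,\qquad
U\Bigl(\sum_{\bf a}c_{\bf a}X^{\bf a}\Bigr)=\sum_{\bf a}c_{p{\bf a}}X^{\bf a}.
\]
It satisfies $[U(g)]_0=[g]_0$ and $\supp(U(g))\subset\frac1p\supp(g)$.

\begin{lemma}\label{frob}
For $f,g\in R$ and $m,s\in\N_0$ one has
\[
U\bigl(g\,f^{mp^{s+1}}\bigr)\equiv U(g)\,f^{mp^s}\mod p^{s+1}.
\]
\end{lemma}

\begin{proof}
We have $f^p\equiv f(X^p) \bmod p$. Raising a congruence modulo $p^j$, $j\ge1$, to
the $p$-th power gives a congruence modulo $p^{j+1}$, so
$f^{mp^{s+1}}\equiv f(X^p)^{mp^s}\bmod p^{s+1}$. Now use the rule
$U(g\cdot h(X^p))=U(g)\,h$, which is clear for monomials $g,h$.
\end{proof}

\section{The constant terms}

From now on $f\in R$ is fixed. Let $\Delta\subset\R^d$ be its {\em Newton
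polyhedron}, the convex hull of $\supp(f)$, and let $\Delta^\circ$ be the interior
of $\Delta$. We will prove the following result, \cite[Theorem 3.3]{SvS}.

\begin{thm}[Samol, van Straten]\label{main}
Suppose that $\Delta^\circ\cap\Z^d=\{0\}$. Then the sequence $a(n):=[f^n]_0$ has
the property D3 for every prime $p$. In particular, for $s\ge1$, digits
$n_0,\ldots,n_{s-1}$ and any $n_s\in\N_0$,
\begin{multline*}
a(n_0+\cdots+n_sp^s)\,a(n_1+\cdots+n_{s-1}p^{s-2})\\
\equiv a(n_0+\cdots+n_{s-1}p^{s-1})\,a(n_1+\cdots+n_sp^{s-1})\mod p^s.
\end{multline*}
\end{thm}

The displayed congruence is \eqref{D3} with $s-1$ in place of $s$ and with
$r=n_0$, $n=n_1+\cdots+n_{s-1}p^{s-2}$ and $n'=n+n_sp^{s-1}$.

We keep the hypothesis of the theorem for the rest of the paper. As $\Delta$ is
convex and $0\in\Delta^\circ$, we have
\begin{equation}\label{dilate}
\lambda\Delta\subset\mu\Delta^\circ\qquad\text{for } 0\le\lambda<\mu .
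\end{equation}

\section{The congruence mod $p$ and its error term}

We retain just two properties of the sequence of powers $f^n$.

\begin{definition}\label{adm}
A sequence $b:\N_0\to\Z$ is {\em admissible} if $b(n)=[B_n]_0$ for some
$B_0,B_1,\ldots\in R$ such that, for all $n,m,s\in\N_0$,
\begin{enumerate}
\item[(A1)] $\supp(B_n)\subset(n+1)\Delta^\circ$,
\item[(A2)] $B_{n+mp^s}\equiv B_n\,f^{mp^s}\mod p^s$.
\end{enumerate}
\end{definition}

The sequence $a$ is admissible: for $B_n=f^n$, (A2) is an equality, and (A1)
follows from $\supp(f^n)\subset n\Delta$ and \eqref{dilate}.

\begin{prop}\label{step}
For every admissible sequence $b$ and every digit $r$ there is an admissible
sequence $b'$ such that
\[
b(r+pn)=b(r)\,a(n)+p\,b'(n)\qquad\text{for all } n\in\N_0.
\]
\end{prop}

\begin{proof}
Choose $(B_n)$ as in the definition and put $C_n:=U(B_{r+pn})$, so that
$[C_n]_0=b(r+pn)$. Since $r+pn+1\le p(n+1)$, we get from (A1) and \eqref{dilate}
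\[
\supp(C_n)\subset(n+1)\Delta^\circ .
\]
In particular $\supp(C_0)\subset\Delta^\circ\cap\Z^d=\{0\}$, so $C_0$ is the
constant $b(r)$. By (A2) with $s+1$ in place of $s$, and by Lemma \ref{frob},
\begin{equation}\label{gain}
C_{n+mp^s}\equiv U\bigl(B_{r+pn}\,f^{mp^{s+1}}\bigr)\equiv C_n\,f^{mp^s}
\mod p^{s+1}.
\end{equation}
For $n=s=0$ this reads $C_m\equiv b(r)f^m\bmod p$. Hence all the Laurent polynomials
\[
B'_n:=\frac1p\bigl(C_n-b(r)f^n\bigr)
\]
lie in $R$. They satisfy (A1), because $C_n$ and $f^n$ do. They satisfy (A2),
because by \eqref{gain}
\[
B'_{n+mp^s}-B'_n\,f^{mp^s}=\frac1p\bigl(C_{n+mp^s}-C_n\,f^{mp^s}\bigr)
\equiv0\mod p^s .
\]
So $b'(n):=[B'_n]_0$ is as required.
\end{proof}

\section{Proof for all $s$}

The rest of the argument concerns sequences only. For a sequence $b$ and a digit
$r$, let $T_rb$ be the sequence $n\mapsto b(r+pn)$.

\begin{prop}\label{det}
Let $M$ be a set of integer sequences, let $u\in M$, and put
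$M^+:=\{\beta u+pb\;|\;\beta\in\Z,\ b\in M\}$. Suppose that
\begin{equation}\label{stable}
T_rb\in M^+\qquad\text{for all $b\in M$ and all digits $r$.}
\end{equation}
Then $u$ has the property D3.
\end{prop}

\begin{proof}
Write $W_{n,n'}(b,c):=b(n)c(n')-b(n')c(n)$, and consider the statements
\begin{enumerate}
\item[$(P_s)$] $p^{s}$ divides $W_{n,n'}(b,c)$ whenever $b,c\in M$ and
$n\equiv n'\bmod p^s$;
\item[$(Q_s)$] $p^{s+1}$ divides $W_{n,n'}(b,c)$ whenever $b,c\in M^+$ and
$n\equiv n'\bmod p^s$.
\end{enumerate}
The statement $(P_0)$ is trivial. Since $W=W_{n,n'}$ is bilinear and $W(u,u)=0$,
\begin{equation}\label{expand}
W(\beta u+pb,\;\gamma u+pc)=p\,\bigl(\beta\,W(u,c)+\gamma\,W(b,u)+p\,W(b,c)\bigr).
\end{equation}
So $(P_s)$ implies $(Q_s)$. Two elements of $\N_0$ that are congruent modulo
$p^{s+1}$ have the form $r+pn$, $r+pn'$, with $r$ a digit and
$n\equiv n'\bmod p^s$, and
\[
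W_{r+pn,\,r+pn'}(b,c)=W_{n,n'}(T_rb,T_rc).
\]
So by \eqref{stable}, $(Q_s)$ implies $(P_{s+1})$. Thus $(Q_s)$ holds for all $s$.
Applied to the elements $T_ru$ and $u=(1-p)u+pu$ of $M^+$, it is \eqref{D3} for
the sequence $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u=a$ and let $M$ be the set of admissible sequences. Then \eqref{stable}
holds by Proposition \ref{step}.
\end{proof}

\noindent{\em Remark:} Nothing changes if $\Z$ is replaced by $\Z_p$ as the ring
of coefficients, or if $\dim\Delta<d$ and $\Delta^\circ$ is the relative interior.

\section{An Example}

Take $f=X^{-1}+1+X$, so that $a=(1,1,3,7,19,51,141,\ldots)$. For $p=2$, $r=0$ and
$B_n=f^n$, the proof of Proposition \ref{step} produces
\begin{gather*}
B'_0=0,\qquad B'_1=1,\qquad B'_2=4X^{-1}+8+4X,\\
B'_3=9X^{-2}+42X^{-1}+67+42X+9X^2 .
\end{gather*}
One sees that $B'_2\equiv B'_0f^2$ and $B'_3\equiv B'_1f^2$ modulo $2$, as (A2)
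demands. The error term is $a'=(0,1,8,67,\ldots)$. The case $s=1$, $n=1$, $n'=3$
of \eqref{D3} says that $4$ divides
\[
a(2)a(3)-a(6)a(1)=2\,W_{1,3}(a',a)=2\,(7-67).
\]
One factor $2$ comes from \eqref{expand} and another from $(P_1)$.

\section{Coverings}

Suppose that $a(n)$ vanishes unless $n$ is a multiple of a fixed integer $k\ge1$.
In \cite[\S 10]{SvS} the question is raised whether the sequence $n\mapsto a(kn)$
satisfies the congruences too. It is settled there modulo $p$, and higher powers
of $p$ are treated for one example. The answer is always yes.

\begin{thm}
Let $f$ be as in Theorem \ref{main}, and suppose that $a(n)=0$ whenever
$k\nmid n$. Then $u(n):=a(kn)$ has the property D3 for every prime $p$.
\end{thm}

\begin{proof}
Let $M$ consist of the sequences $n\mapsto b(j+kn)$ with $b$ admissible and
$0\le j<k$. Then $u\in M$. For a digit $r$ we have $0\le j+kr<kp$, so
$j+kr=r'+pj'$ with a digit $r'$ and $0\le j'<k$. Proposition \ref{step} gives an
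admissible $b'$ with
\begin{align*}
b\bigl(j+k(r+pn)\bigr)&=b\bigl(r'+p(j'+kn)\bigr)\\
&=b(r')\,a(j'+kn)+p\,b'(j'+kn).
\end{align*}
The sequence $n\mapsto a(j'+kn)$ equals $u$ if $j'=0$ and is zero otherwise.
Hence \eqref{stable} holds, and Proposition \ref{det} applies.
\end{proof}

\section{Truncations and the statement D1}

Dwork's analytic continuation theorem, as quoted in \cite[Theorem 1.2]{SvS}, also
assumes the condition D1, that $a(n)/a(\lfloor n/p\rfloor)\in\Z_p$. This can fail
under our hypothesis: for $f=X^{-1}+4+X$ and $p=2$ one has $a(2)/a(1)=18/4$.
Mellit and Vlasenko \cite{MV} obtained the analytic continuation without D1, from
the congruence below. It too follows from Proposition \ref{step}. For a sequence
$b$ put
\[
F_b(t)=\sum_{n\ge0}b(n)t^n,\qquad F_{b,s}(t)=\sum_{0\le n<p^s}b(n)t^n .
\]

\begin{thm}[Mellit, Vlasenko]
For $f$ as in Theorem \ref{main} and all $s\in\N_0$,
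\[
F_a(t)\,F_{a,s}(t^p)\equiv F_{a,s+1}(t)\,F_a(t^p)\mod p^{s+1}.
\]
\end{thm}

\begin{proof}
Let $u=a$, let $M$ be the set of admissible sequences, and put
$V_s(b,c):=F_b\,F_{c,s}-F_{b,s}\,F_c$. With sums running over digits, we have
\[
F_b(t)=\sum_r t^rF_{T_rb}(t^p),\qquad F_{b,s+1}(t)=\sum_r t^rF_{T_rb,s}(t^p),
\]
and therefore
\begin{equation}\label{V}
V_{s+1}(b,c)(t)=\sum_{r,r'}t^{r+r'}\,V_s(T_rb,T_{r'}c)(t^p).
\end{equation}
Suppose that $V_s\equiv0\bmod p^s$ on $M\times M$, as is trivially the case for
$s=0$. The form $V_s$ is bilinear and $V_s(u,u)=0$, so it obeys \eqref{expand}.
Hence $V_s\equiv0\bmod p^{s+1}$ on $M^+\times M^+$. By \eqref{stable} and
\eqref{V}, it follows that $V_{s+1}\equiv0\bmod p^{s+1}$ on $M\times M$. So these
congruences hold for all $s$. The difference of the two sides in the theorem is
$\sum_r t^r\,V_s(T_ra,a)(t^p)$, and $T_ra$ and $a$ lie in $M^+$.
\end{proof}

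\begin{thebibliography}{SvS}
\bibitem[Be]{Be} {\sc F. Beukers}, {\em $p$-Linear schemes for sequences modulo
$p^r$}, {\tt arXiv:2211.15240}.
\bibitem[BV]{BV} {\sc F. Beukers, M. Vlasenko}, {\em Dwork crystals I, II},
Int. Math. Res. Not. (2021), 8807--8844 and 4427--4444.
\bibitem[De]{De} {\sc \'E. Delaygue}, {\em Arithmetic properties of Ap\'ery-like
numbers}, {\tt arXiv:1310.4131}.
\bibitem[Dw]{Dw} {\sc B. Dwork}, {\em $p$-adic cycles}, Publ. Math. IH\'ES
{\bf 37} (1969), 27--115.
\bibitem[MV]{MV} {\sc A. Mellit, M. Vlasenko}, {\em Dwork's congruences for the
constant terms of powers of a Laurent polynomial}, Int. J. Number Theory {\bf 12}
(2016), 313--321; {\tt arXiv:1306.5811}.
\bibitem[RZ]{RZ} {\sc E. Rowland, D. Zeilberger}, {\em A case study in
meta-automation: automatic generation of congruence automata for combinatorial
sequences}, J. Difference Equ. Appl. {\bf 20} (2014), 973--988.
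\bibitem[SvS]{SvS} {\sc K. Samol, D. van Straten}, {\em Dwork congruences and
reflexive polytopes}, Ann. Math. Qu\'ebec {\bf 39} (2015), 185--203. References
are to the preprint {\tt arXiv:0911.0797}.
\bibitem[VZ]{VZ} {\sc A. Varchenko, W. Zudilin}, {\em Congruences for Hasse--Witt
matrices and solutions of $p$-adic KZ equations}, {\tt arXiv:2108.12679}.
\bibitem[Vl]{Vl} {\sc M. Vlasenko}, {\em Higher Hasse--Witt matrices},
{\tt arXiv:1605.06440}.
\end{thebibliography}
\end{document}
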